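# Permutability of matrices over bipotent semirings: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every commutative bipotent semiring $S$ and every $n$, we determine whether the semigroups of full, upper triangular and unitriangular $n\times n$ matrices over $S$ are permutable. In particular, permutability in dimension three implies permutability in all dimensions. If $S$ has a zero and an identity, this happens exactly when $S$ embeds in a direct power of a finite semiring, and that statement needs no commutativity. We also reduce the known bound for weak permutability from about $e\,n^{2n^2}$ factors to $n^{O(\log n)}\,n!$, and prove an exponential lower bound.

## 1. Introduction

We follow the conventions of Aird and Kambites [1]. A semiring need not have a zero or an identity. It is *bipotent* if $x+y\in\{x,y\}$ for all $x,y$. Addition is then the maximum for a total order compatible with multiplication. A *zero* is a least element which is multiplicatively absorbing, and $S^0$ is $S$ with a zero adjoined if necessary. "Idempotent" always refers to multiplication.

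We write $M_n(S)$, $UT_n(S)$ and $U_n(S)$ for the multiplicative semigroups of full, upper triangular and unitriangular matrices. In the last two, the prescribed entries $0$ and $1$ are formal, and all other entries lie in $S$.

A semigroup is *$k$-permutable* if every product of $k$ elements is unchanged by some non-identity permutation of its factors. It is *weakly $k$-permutable* if any $k$ elements have two different orderings with the same product. It is *(weakly) permutable* if the corresponding property holds for some $k\ge2$.

### Previous results

The best results known to us are those of [1], whose arXiv numbering we use.

* If $S$ has elements of unbounded multiplicative order, then $M_n(S)$ and $UT_n(S)$ are not permutable for $n\ge2$, and $U_n(S)$ is not permutable for $n\ge3$ (Theorem 3.6).
* Suppose the elements of each finite subset of $S$ can be made singleton classes of a congruence whose index is bounded in terms of the size of the subset. Then every $M_n(S)$ is permutable (Theorem 3.9). This covers chain semirings.
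* Over a truncated tropical semiring, $M_n(S)$ is permutable only for $n=1$, only for $n\le2$, or for all $n$, depending on the parameters (Section 4).
* For commutative bipotent $S$, the semigroup $M_n(S)$ is weakly $k$-permutable whenever $k!>n^{2n^2k}$. The least such $k$ is $(e+o(1))n^{2n^2}$. This is the proof of Proposition 2.1, which corrects an argument of d'Alessandro and Pasku [2].

There is related work on growth [3] and on identities [4]. We know of no general criterion for permutability, and of no improvement of the last bound.

### New results

A *ladder of length $m$* in $S$ consists of elements $a_1,\dots,a_m,b_1,\dots,b_m,c$ such that
$$a_ib_j\le c\iff i\le j .$$
This is the order property of model theory (see [5]) for the formula $xy\le c$. In a ladder, the $a_i$ strictly increase and the $b_j$ strictly decrease. The ladder is *idempotent* if every $a_i$ is idempotent. Let $\lambda(S)$ and $\varepsilon(S)$ be the suprema of the lengths of ladders and of idempotent ladders, respectively, with $\sup\emptyset=0$.

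A *divisor* of $S$ is a homomorphic image of a subsemiring. Subsemirings and homomorphisms need not respect zeros or identities. Let $\lambda^*(S)$ and $\varepsilon^*(S)$ be the suprema of $\lambda(T)$ and $\varepsilon(T)$ over those divisors $T$ that have both a zero and an identity.

Call a commutative $S$ *$N$-saturating* if for all $x_1,\dots,x_N\in S$ there is an $i$ with
$$(x_1\cdots x_N)\,x_i=x_1\cdots x_N .$$
This implies the identity $x^N=x^{N+1}$. Call $S$ *saturating* if it is $N$-saturating for some $N$.

**Theorem A.** *Let $S$ be any commutative bipotent semiring.*

1. *$M_2(S)$ is permutable if and only if $S$ is saturating and $\varepsilon^*(S)<\infty$.*
2. *For $n\ge3$, $M_n(S)$ is permutable if and only if $S$ is saturating and $\lambda^*(S)<\infty$.*
3. *For $n\ge2$, $UT_n(S)$ is permutable if and only if $M_n(S^0)$ is.*

Thus the three behaviours found in [1] for truncated tropical semirings are the only ones that ever occur. The next theorem settles the unitriangular case, and simplifies the criteria when there is a zero and an identity.

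**Theorem B.** *Let $S$ be a bipotent semiring, not necessarily commutative.*

1. *For each $n\ge3$ the following are equivalent:*
   * *(a) $U_n(S)$ is permutable;*
   * *(b) $\lambda(S)<\infty$;*
   * *(c) $S$ embeds in a direct power of a finite semiring.*

   *If $S$ has a zero and an identity, these are also equivalent to permutability of $M_n(S)$.*
2. *If $S$ is commutative and has a zero and an identity, then $M_2(S)$ is permutable if and only if $\varepsilon(S)<\infty$ and $S$ satisfies $x^h=x^{h+1}$ for some $h\ge1$.*

Finally, let $w(n)$ be the least $k\ge2$ such that $M_n(S)$ is weakly $k$-permutable for every commutative bipotent $S$.

**Theorem C.** *For $n\ge2$,*
$$3^{\lfloor n/3\rfloor}<w(n)\le(2\cdot n!+1)\,n^{16\log_2n}.$$
*The lower bound already holds for the tropical semiring.*

We do not close the gap between these two bounds.

## 2. Preliminaries

The property of being $k$-permutable passes to subsemigroups and homomorphic images. A semigroup with fewer than $k$ elements is $k$-permutable, since two equal factors can be exchanged.

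Semiring homomorphisms act entrywise on matrices. So if $T$ divides $S$, then $M_n(T)$, $UT_n(T)$ and $U_n(T)$ divide the corresponding semigroups over $S$.

In each of the three families, $k$-permutability also passes to smaller dimensions. For triangular matrices, delete the last row and column. For full matrices, duplicating the last row and column embeds $M_n(S)$ in $M_{n+1}(S)$, because $x+x=x$.

### Walks

Write $A(p,q)$ for the entries of $A$, and order matrices entrywise. A *walk* through a product $\Pi=A_1\cdots A_m$ is a map $\pi:\{0,\dots,m\}\to[n]=\{1,\dots,n\}$. We call its arguments *times*. Its *weight* is $\prod_iA_i(\pi(i-1),\pi(i))$.

The entry $\Pi(x,y)$ is the greatest weight of a walk from $x$ to $y$. A walk attaining it is a *witness* for that entry. Witnesses are also the basic tool in [1, 2].

**Lemma 1.** *Let $S$ be commutative and bipotent, and choose a witness for each entry of $\Pi$. Suppose each chosen witness is constant on the set of times $t_0<\dots<t_r$. Then any permutation of the $r$ blocks of factors between these times gives a product $\Pi'\ge\Pi$.*

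*Proof.* On these blocks, each witness consists of closed walks based at one vertex. Permuting them gives a walk through the new product with the same endpoints and the same weight. ∎

### Ladders and syntactic quotients

**Lemma 2.** *If $T$ divides a bipotent semiring $S$, then $\lambda(T)\le\lambda(S)$. If $S$ satisfies $x^h=x^{h+1}$, then also $\varepsilon(T)\le\varepsilon(S)$.*

*Proof.* Choose preimages $a_i,b_j$ of the elements of a ladder in $T$, and put $c=\sum_{i\le j}a_ib_j$. For $i>j$ the image of $a_ib_j$ exceeds that of $c$, so $a_ib_j>c$. For an idempotent ladder, first replace each $a_i$ by the idempotent $a_i^h$, which has the same image. ∎

Let $R$ be bipotent, and let $R^1$ be its multiplicative semigroup with a new identity adjoined. For a downward closed set $D\subseteq R$, define
$$x\sim y\quad\text{if}\quad (uxv\in D\iff uyv\in D)\ \text{ for all }u,v\in R^1 .$$
This is the syntactic congruence of automata theory. It also respects addition, since a sum lies in $D$ exactly when both summands do. Denote the quotient semiring by $R_D$. The set $D$ is a union of congruence classes.

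**Lemma 3.** *Let $T=R_D$.*

1. *If $\lambda(T)\le\ell<\infty$, then $|T|\le(\ell+3)^{\ell+3}$.*
2. *If $T$ is commutative, it has at most $\varepsilon(T)+2$ idempotents.*

*Proof.* Replacing $D$ by its image, we may assume that $R=T$ and that $\sim$ is equality. For $a\in T^1$ put $Q(a)=\{b\in T^1:ab\in D\}$. For $a\in T$, these sets decrease as $a$ increases.

Suppose $a_1<\dots<a_{m+1}$ have distinct sets $Q(a_i)\cap T$. Choose $b_j\in T$ in $Q(a_j)\setminus Q(a_{j+1})$ for $j\le m$. Then $a_ib_j\in D$ if and only if $i\le j$. Taking $c=\sum_{i\le j\le m}a_ib_j$ gives a ladder of length $m$.

Along the chain of sets $Q(a)$, membership of the adjoined identity changes at most once. Hence there are at most $\lambda(T)+2$ sets $Q(a)$ with $a\in T$, and at most $\varepsilon(T)+2$ with $a\in T$ idempotent. In the commutative case $Q(a)$ determines $a\in T$, which proves (2).

In general, each $x\in T$ induces a well-defined map
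$$Q(a)\longmapsto Q(ax)=\{b:xb\in Q(a)\}$$
on the at most $\ell+3$ sets $Q(a)$ with $a\in T^1$. Elements inducing the same map are $\sim$-equivalent, hence equal. This proves (1). ∎

## 3. Three obstructions

The first obstruction abstracts the construction in [1, Lemma 3.3].

**Lemma 4.** *If a bipotent semiring $T$ has a ladder of length $m\ge2$, then $U_3(T)$ is not $m$-permutable.*

*Proof.* Put
$$A_t=\begin{pmatrix}1&a_t&c\\0&1&b_t\\0&0&1\end{pmatrix}\qquad(1\le t\le m).$$
In any ordering, the $(1,3)$ entry of the product is $c+\sum a_sb_t$, summed over the pairs for which $A_s$ precedes $A_t$. This equals $c$ exactly for the original ordering. ∎

**Lemma 5.** *For each $m\ge2$ there is an integer $\rho(m)$ with the following property. If $T$ is commutative and bipotent, has an identity, and satisfies $\varepsilon(T)\ge\rho(m)$, then $UT_2(T)$ is not $m$-permutable.*

*Proof.* Let $e<f<g$ be idempotents. If $eg\le f$, then $eg=e(eg)\le ef\le eg$, so $eg=ef$. Dually, $eg\ge f$ gives $eg=fg$.

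By Ramsey's theorem for triples, a sufficiently long idempotent ladder therefore contains a subladder $(e_i,b_j,c)$ of length $2m+2$ satisfying one of:

* (I) $e_ie_k=e_ie_j$ for all $i<j<k$;
* (II) $e_ie_k=e_je_k$ for all $i<j<k$.

For $1\le i\le m+1$ put $f_i=e_{2i-1}e_{2i}$ and $d_i=b_{2i}$. Since $e_{2i-1}\le f_i\le e_{2i}$, we have
$$f_id_j\le c\iff i\le j .$$

In case (I), $f_ie_k=f_i$ for $k>2i$, so $f_if_j=f_{\min(i,j)}$. Put
$$A_t=\begin{pmatrix}1&f_{m+1}d_{t+1}\\0&f_t\end{pmatrix}\qquad(1\le t\le m).$$
In any ordering, the $(1,2)$ entry of the product is $\sum_tf_{\kappa(t)}d_{t+1}$. Here $\kappa(t)$ is the least index placed after $t$, or $m+1$ if there is none. In the original ordering $\kappa(t)=t+1$, so the entry is at most $c$. In any other ordering, take the least $t$ such that $t+1$ precedes $t$. All smaller indices then precede $t$ as well. Hence $\kappa(t)\ge t+2$, and the entry exceeds $c$.

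In case (II), $e_kf_j=f_j$ for $k<2j-1$, so $f_if_j=f_{\max(i,j)}$. Put
$$A_t=\begin{pmatrix}f_t&f_td_t\\0&1\end{pmatrix}\qquad(1\le t\le m).$$
The $(1,2)$ entry is now $\sum_tf_{\kappa(t)}d_t$, where $\kappa(t)$ is the greatest index placed at or before $t$. It is at most $c$ exactly when $\kappa(t)=t$ for all $t$, that is, exactly for the original ordering. ∎

**Lemma 6.** *Let $S$ be commutative and bipotent. If $M_2(S)$ or $UT_2(S)$ is permutable, then $S$ is saturating.*

*Proof.* Suppose $S$ is not saturating, and fix $m\ge2$. There is a product $P$ of $2(m^2+m)$ elements $x_i$ with $Px_i\ne P$ for all $i$. Choose a set $J$ of $m^2+m$ indices such that either $Px_i>P$ for all $i\in J$, or $Px_i<P$ for all $i\in J$. Let $R$ be the subsemiring generated by the $x_i$ with $i\in J$. Its elements are products of these generators.

Let $Q$ be any nonempty subproduct of $P$, and let $i\in J$. In the first case $Qx_i>Q$, since otherwise multiplying by the remaining factors would give $Px_i\le P$. In particular $x_jx_i>x_j$ for $i,j\in J$, so $uv\ge u$ for all $u,v\in R$. In the second case we likewise have $Qx_i<Q$, and $uv\le u$ for all $u,v\in R$.

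We construct matrices $A_1,\dots,A_m$ such that every nontrivial reordering increases the $(1,2)$ entry of their product. For such a reordering, let $t$ be the least displaced index. The indices placed before $t$ are $1,\dots,t-1$ together with a nonempty set $K\subseteq\{t+1,\dots,m\}$. The *test walk* stays at $1$ until it reaches $A_t$, crosses to $2$ there, and then stays at $2$.

*Case 1: $Px_i>P$ for $i\in J$.* Call the $m$ smallest members of the family $(x_i)_{i\in J}$ by the names $g_1,\dots,g_m$. Divide the others into $m$ groups of size $m$, with products $y_1,\dots,y_m$. Put $G_s=g_s\cdots g_m$ and $Y_s=y_s\cdots y_m$. Then $y_s\ge G_1\ge G_s$. Let
$$A_s=\begin{pmatrix}y_sg_s&y_sG_s\\g_s&y_s\end{pmatrix}.$$
By downward induction, the second column of $A_s\cdots A_m$ is $(Y_sG_s,\,Y_s)^{\mathsf T}$. Indeed, both terms contributing to the top entry equal $Y_sG_s$, and the bottom entry is $(G_s+y_s)Y_{s+1}=Y_s$.

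So the original $(1,2)$ entry is $Q=Y_1G_1$, a subproduct of $P$. The test walk has weight $Q\prod_{s\in K}g_s>Q$.

*Case 2: $Px_i<P$ for $i\in J$.* Choose $2m$ members $g_1,\dots,g_m,y_1,\dots,y_m$ of the family $(x_i)_{i\in J}$, with product $Q$. Let
$$A_s=\begin{pmatrix}y_s&y_sg_1\cdots g_s\\Q&y_sg_s\end{pmatrix}.$$
In the original ordering, a walk from $1$ to $2$ has weight exactly $Q$ if it uses no $(2,1)$ entry, and at most $Q$ otherwise. The weight $Q'$ of the test walk is the product of all the $y_s$ and of the $g_s$ with $s\notin K$. Thus $Q=Q'\prod_{s\in K}g_s<Q'$.

In both cases $M_2(S)$ is not $m$-permutable. Replacing the $(2,1)$ entries by $0$ preserves the test walks and cannot increase the original product. So $UT_2(S)$ is not $m$-permutable either. ∎

## 4. A commutation law in dimension two

Let $T$ be commutative and bipotent, and suppose it satisfies $x^h=x^{h+1}$. The map $\omega(x)=x^h$ is multiplicative and order-preserving. It is therefore a homomorphism onto the subsemiring of idempotents. We extend it entrywise to matrices.

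**Lemma 7.** *Let $E\in M_2(\omega(T))$ satisfy $E^2=E$, and let $\mathcal F$ be the semigroup $\omega^{-1}(E)$. If each of $X,Y$ is a product of $2h+2$ elements of $\mathcal F$, then*
$$XABY=XBAY\qquad\text{for all }A,B\in\mathcal F .$$

*Proof.* Put $e_a=E(a,a)$. For $F\in\mathcal F$ we have $e_aF(a,a)=F(a,a)^{h+1}=e_a$. Consequently
$$ue_a=u\quad\Longrightarrow\quad uF(a,a)=u\ \text{ for all }F\in\mathcal F.\tag{1}$$
Also, if $F_1,\dots,F_h\in\mathcal F$, then $F_1(a,a)\cdots F_h(a,a)=e_a$. This is because the product lies between the $h$-th powers of its least and greatest factors, both of which equal $e_a$.

Fix $x,y$, and choose $p,b,q$ such that
$$W:=(XBAY)(x,y)=X(x,p)\,B(p,b)\,A(b,q)\,Y(q,y).$$
A witness for $X(x,p)$ visits some vertex $a$ at $h+1$ of its $2h+1$ interior times. Cutting at these times gives $X=F_0F_1\cdots F_hX'$, with all factors in $\mathcal F$, and
$$X(x,p)=F_0(x,a)F_1(a,a)\cdots F_h(a,a)X'(a,p).$$
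Put $u=F_0(x,a)e_a$. Then
$$X(x,p)=uX'(a,p),\qquad ue_a=u,\qquad u=uX'(a,a)\le X(x,a).$$
Symmetrically, there are a vertex $d$, a matrix $Y'\in\mathcal F$ and $v\in T$ with
$$Y(q,y)=Y'(q,d)v,\qquad ve_d=v,\qquad v\le Y(d,y).$$

We show that $W\le(XABY)(x,y)$, using (1) repeatedly.

* If $q=a$, then
$$W\le u\,(X'BA)(a,a)\,Y(a,y)=u\,(AB)(a,a)\,Y(a,y)\le(XABY)(x,y).$$
* The case $p=d$ is symmetric.
* If $a=d$, then
$$W\le u\,(X'BAY')(a,a)\,v=u\,(AB)(a,a)\,v\le(XABY)(x,y).$$
* Otherwise, since there are only two vertices, $p=a\ne d=q$. Then $W=uB(a,b)A(b,d)v$. If $b=a$, this equals $uA(a,d)B(d,d)v$. If $b=d$, it equals $uA(a,a)B(a,d)v$. Either way,
$$W\le u\,(AB)(a,d)\,v\le(XABY)(x,y).$$

Hence $XBAY\le XABY$. Exchanging $A$ and $B$ gives equality. ∎

**Corollary 8.** *Given $h,K,d$, there is an $r$ with the following property. If $T_1,\dots,T_d$ are commutative bipotent semirings satisfying $x^h=x^{h+1}$, each with at most $K$ idempotents, then $\prod_iM_2(T_i)$ is $r$-permutable.*

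*Proof.* Applying $\omega$ in every coordinate maps this semigroup to one with at most $K^{4d}$ elements. Given $r$ factors, colour each pair of times by the image of the block between them. For $r$ large, Ramsey's theorem gives $4h+7$ times all of whose pairs have the same colour. That colour is necessarily idempotent. These times delimit $4h+6$ consecutive blocks. By Lemma 7, exchanging the middle two preserves the product in every coordinate. ∎

## 5. Proof of Theorem B

We use the following form of the argument of [1, Theorem 3.9]. Given a product of matrices over $S$, consider the quotients $S_D$ for
$$D=\{x:x\le c\}\quad\text{and}\quad D=\{x:x<c\},$$
where $c$ runs over the non-formal entries of the product. There are at most $2n^2$ of these quotients. A reordering that preserves the image of the product over each of them preserves the product itself.

*Part 1.* Lemma 4 gives (a)⇒(b).

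Assume (b). By Lemmas 2 and 3, all the quotients $S_D$ have uniformly bounded finite size. The preceding observation then shows that $U_n(S)$ and $M_n(S)$ are both permutable. This proves (a).

The quotients $S_D$ separate the points of $S$, and they have finitely many isomorphism types $F_1,\dots,F_s$. Each $F_i$ is finite, so it has an idempotent, which forms a one-element subsemiring. Therefore every $F_i$ embeds in $F=F_1\times\dots\times F_s$, and $S$ embeds in a power of $F$. This proves (c).

Assume (c), with finite semiring $F$, and take a ladder of length $m\ge2$. Put $c'=\min_{i>j}a_ib_j>c$. Some homomorphism $\phi:S\to F$ separates $c$ from $c'$, so $\phi(c)<\phi(c')$ in the bipotent semiring $\phi(S)$. The image of the ladder is then a ladder, whence $m\le|F|$. This proves (b).

If $S$ has a zero and an identity, then $U_n(S)\subseteq M_n(S)$. So permutability of $M_n(S)$ implies (a).

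*Part 2.* Necessity follows from Lemmas 5 and 6, since $UT_2(S)\subseteq M_2(S)$. Conversely, by Lemmas 2 and 3, each $S_D$ has at most $\varepsilon(S)+2$ idempotents. Apply Corollary 8 with $d=8$, together with the opening observation. ∎

## 6. Proof of Theorem A

Without a zero or an identity, long ladders in $S$ need not obstruct permutability (see Section 7). The key step is to show that every long product contains a long stretch whose effect can be tested in divisors that have both.

**Lemma 9.** *Let $S$ be commutative, bipotent and $N$-saturating. If $x_1,\dots,x_N\le t\le y_1,\dots,y_N$, then $P=x_1\cdots x_Ny_1\cdots y_N$ satisfies $Pt=P$.*

*Proof.* Put $x=\prod x_i$ and $y=\prod y_j$. For suitable $i$ and $j$ we have $xt\ge xx_i=x$ and $yt\le yy_j=y$. Thus $xyt\ge xy$ and $xyt\le xy$. ∎

**Lemma 10.** *Let $S$ be commutative, bipotent and $N$-saturating. Let $L\ge1$ and $m=(24N+1)L+2$. Every product $\Pi=A_1\cdots A_m$ in $M_n(S)$ can be written as*
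$$\Pi=X\,B_1\cdots B_L\,Y,$$
*where $B_1,\dots,B_L$ are consecutive factors and $X,Y$ are the nonempty products before and after them, so that the following holds.*

*Let $R$ be the subsemiring generated by the entries of the $B_i$. For every $\alpha=(x,p,q,y)\in[n]^4$, the set*
$$D_\alpha=\{t\in R:X(x,p)\,t\,Y(q,y)\le\Pi(x,y)\}$$
*is a union of fibres of a homomorphism $\phi_\alpha:R\to T_\alpha$. Here $T_\alpha$ has a zero and an identity, and has the form $R'_{D'}$ for some subsemiring $R'$ of $S$.*

*Proof.* **Choosing the stretch.** Among the indices $2,\dots,m-1$, mark as *low* $12N$ indices whose matrices have the smallest minimum entries. Mark as *high* $12N$ indices whose matrices have the largest maximum entries. Break ties arbitrarily; an index may receive both marks.

At least $(24N+1)(L-1)+1$ of the indices $2,\dots,m-1$ are unmarked, and they form at most $24N+1$ runs. So there are $L$ consecutive unmarked indices. Let $B_1,\dots,B_L$ be their matrices.

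Fix $\alpha$, and put $w=X(x,p)Y(q,y)$ and $c=\Pi(x,y)$. We claim that there are $e,z\in S$ with
$$we=w,\qquad wz\le c,\qquad zt=z\ \text{ for all }t\in R.\tag{2}$$

**Proof of (2).** Choose witnesses for $X(x,p)$ and $Y(q,y)$. They express $w$ as a product of entries $s_i$, one from each $A_i$ outside the stretch. There are at least $12N$ such entries. Sort them, and let $C$ consist of the indices of the first $N$ and the last $N$. By Lemma 9,
$$w=\prod_{i\in C}s_i .$$
Saturation, applied to any $N$ of these factors, gives an $e$ with $we=w$.

Now choose $N$ low indices and $N$ high indices, one at a time, each at distance at least $2$ from $C$ and from all earlier choices. This is possible because at every step at most $3(4N-1)<12N$ indices are excluded.

There is a walk from $x$ to $y$ through $A_1\cdots A_m$ that uses:

* the previously chosen step at each index in $C$;
* a minimum entry at each chosen low index;
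* a maximum entry at each chosen high index.

Indeed, prescribing step $i$ prescribes only the positions at times $i-1$ and $i$. The steps indexed by $C$ are consistent with one another and with the endpoints. Each new step involves two times at which nothing else is prescribed. Fill in the remaining positions arbitrarily.

The weight of this walk is $wz$, where $z$ is the product of its entries at indices outside $C$. Hence $wz\le c$. Every entry of every $B_i$ lies between the $N$ chosen minimum entries and the $N$ chosen maximum entries. By Lemma 9, multiplication by such an entry fixes $z$. Since elements of $R$ are products of these entries, (2) follows.

**Constructing the quotient.** If $wz\ge w$, then $wt\le wzt=wz\le c$ for all $t\in R$. So $D_\alpha=R$, and we take $T_\alpha$ to be the one-element semiring $R_R$.

Suppose instead that $wz<w$. Let $R'$ be generated by $R\cup\{e,z\}$, and put
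$$D'=\{t\in R':wt\le c\},\qquad T_\alpha=R'_{D'}.$$
Let $\phi_\alpha$ be the restriction of the quotient map to $R$. Then $D_\alpha=D'\cap R$ is a union of its fibres.

Since $we=w$, we have $et\sim t$ for every $t\in R'$. So the class of $e$ is an identity.

For any $u\in(R')^1$, (2) gives $wzu=wz^j$ for some $j\ge1$. Since $wz<w$, we have $wz^j\le wz\le c$. Thus $zu\in D'$ for all such $u$. It follows that $zt\sim z$ and $z+t\sim t$ for every $t\in R'$. So the class of $z$ is a zero. ∎

### Parts 1 and 2: necessity

Suppose $M_n(S)$ is $m$-permutable, with $n\ge2$. By Lemma 6, $S$ is saturating.

Let $T$ be a divisor with a zero and an identity. Then $UT_2(T)\subseteq M_2(T)$ is $m$-permutable, so $\varepsilon(T)<\rho(m)$ by Lemma 5. If $n\ge3$, then $U_3(T)\subseteq M_3(T)$ is also $m$-permutable, so $\lambda(T)<m$ by Lemma 4.

### Parts 1 and 2: sufficiency

Let $S$ be $N$-saturating. Assume either that $\lambda^*(S)<\infty$, or that $n=2$ and $\varepsilon^*(S)<\infty$.

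Consider any $n^4$ semirings $T_\alpha$ of the kind produced by Lemma 10. Under the first assumption, Lemma 3 bounds their sizes in terms of $\lambda^*(S)$. Under the second, each has at most $\varepsilon^*(S)+2$ idempotents and satisfies $x^N=x^{N+1}$, so Corollary 8 applies. In either case there is an $r$, depending only on $S$ and $n$, such that
$$\prod_\alpha M_n(T_\alpha)\ \text{ is $r$-permutable.}\tag{3}$$

Put $L=rn^{n^2}$, and apply Lemma 10 to an arbitrary product $\Pi$ of $(24N+1)L+2$ matrices. Write $W=B_1\cdots B_L$.

Choose a witness for each of the $n^2$ entries of $\Pi$. At any time, their tuple of positions takes one of $n^{n^2}$ values. Among the $L+1$ times belonging to the stretch, some $r+1$ therefore have the same tuple. These times delimit $r$ blocks.

By (3), some non-identity permutation of these blocks changes $W$ to a matrix $W'$ with $\phi_\alpha(W')=\phi_\alpha(W)$ for every $\alpha$. Put $\Pi'=XW'Y$. Lemma 1 gives $\Pi'\ge\Pi$.

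For each $\alpha=(x,p,q,y)$ we have $W(p,q)\in D_\alpha$, and hence $W'(p,q)\in D_\alpha$. Thus
$$\Pi'(x,y)=\sum_{p,q}X(x,p)W'(p,q)Y(q,y)\le\Pi(x,y).$$
So $\Pi'=\Pi$, and $M_n(S)$ is permutable.

### Part 3

One direction follows from $UT_n(S)\subseteq M_n(S^0)$.

Conversely, suppose $UT_n(S)$ is $m$-permutable. By Lemma 6, $S$ is saturating, and hence so is $S^0$.

Let $T=\phi(R)$ be a divisor of $S^0$ with a zero and an identity, containing a ladder of length $k+2\ge3$. Then $T'=\phi(R\cap S)$ is a divisor of $S$ containing every nonzero element of $T$. In particular it contains the identity.

For $2\le i\le k+1$, the inequalities $a_ib_1>c$ and $a_{k+2}b_i>c$ show that $a_i$ and $b_i$ are nonzero. These elements, with threshold $\sum_{2\le i\le j\le k+1}a_ib_j$, form a ladder of length $k$ in $T'$. It is idempotent if the original ladder was.

The semigroup $UT_n(T')$ is $m$-permutable, and it contains $U_n(T')$. For an idempotent ladder, Lemma 5 gives $k<\rho(m)$. If $n\ge3$, Lemma 4 gives $k<m$ for every ladder. Therefore $\varepsilon^*(S^0)<\infty$, and $\lambda^*(S^0)<\infty$ when $n\ge3$. Parts 1 and 2 now show that $M_n(S^0)$ is permutable. ∎

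## 7. Examples

**The examples of [1].** In a chain semiring, multiplication is minimum. A ladder of length $3$ would have $a_2\le c$ or $b_2\le c$, contradicting $a_2b_1>c$ or $a_3b_2>c$. So $\lambda\le2$.

The truncated tropical semiring $\mathbb T_{[1,z]}$ is $\{-\infty,0\}\cup[1,z]$, with product $\min(x+y,z)$ in ordinary arithmetic. It has bounded multiplicative order and three idempotents, so $M_2$ over it is permutable by Theorem B.

If $z\le2$, a ladder of length $5$ would have $a_3,b_3,b_2\ge1$. Then $a_3b_3=z=a_3b_2$, which is impossible. If $z>2$, take $\delta>0$ with $2+m\delta<z$. The real numbers $a_i=1+i\delta$, $b_j=1+(m-j)\delta$ and $c=2+m\delta$ form a ladder of length $m$. This recovers Theorems 4.3, 4.6 and 4.7 of [1].

**Idempotent multiplication does not suffice, even in dimension two.** Take the Sugihara chain: $\mathbb Z$ with its usual order, where the product is the factor of larger absolute value, or the smaller factor in a tie. Adjoin a zero $-\infty$. Every element is idempotent, and the integer $0$ is an identity. The elements $a_i=i$, $b_j=-j$, $c=0$ form idempotent ladders of every length. So $M_2$ is not permutable, although the semiring is $1$-saturating.

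**Zeros and identities matter.** Let $S=\mathbb T_{[1,3]}\setminus\{-\infty\}$. It is $3$-saturating and satisfies $xy\ge x$, so every divisor with a zero is trivial. Hence all $M_n(S)$ are permutable. But $S$ has an identity and $\lambda(S)=\infty$, so $UT_3(S)$ is not permutable.

Now remove the identity as well. All products of three upper triangular matrices then coincide, so every $UT_n$ is permutable. The ladders survive, so $U_3$ is not.

**Saturation cannot be replaced by bounded order in Theorem A.** Order the finitely supported sequences of nonnegative integers lexicographically. Let $\tau$ replace the first coordinate that is at least $2$ by $2$, and all later coordinates by $0$. The map $\tau$ is order-preserving, and $\tau(u+v)=\tau(\tau(u)+v)$ for coordinatewise addition.

Its image is therefore a commutative bipotent semiring with product $\tau(u+v)$. It satisfies $x^2=x^3$ and $xy\ge x$, so $\lambda^*=1$. However, the first $N$ unit vectors violate $N$-saturation for every $N$. Thus $M_2$ is not permutable.

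## 8. Proof of Theorem C

### The upper bound

Define an increasing function by
$$f(0)=2\cdot n!+1,\qquad f(\mu)=f(\mu-1)+2f(\lfloor\mu/2\rfloor)\quad(\mu\ge1).$$
The halving argument below has the same shape as that of Kalai and Kleitman [6].

Let $\mu_0=\binom{n^2}{2}$ and $k=f(\mu_0)-1$. Given $k$ matrices, order them so that their product $\Pi$ is maximal, in the entrywise partial order, among the products of all orderings.

For an interval $I$ of times, call a set $\mathcal P$ of walks on $I$ *sufficient* if every entry of $\Pi$ has a witness whose restriction to $I$ belongs to $\mathcal P$. Two operations preserve sufficiency.

* We may restrict all walks to a subinterval.
* If two distinct members have the same endpoints, we may delete one whose weight is at most that of the other. Indeed, substituting the other into a witness cannot decrease its weight.

Two walks *meet* if they have the same position at some time. Let $\mu(\mathcal P)$ be the number of unordered pairs of distinct members of $\mathcal P$ that meet. Neither operation increases this number.

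**Claim.** *Suppose an interval with at least $f(\mu)$ times has a sufficient set $\mathcal P$ with $\mu(\mathcal P)\le\mu$. Then some interval with at least $f(0)$ times has a sufficient set in which no two members meet.*

We use induction on $\mu$; the case $\mu=0$ is immediate. For $\mu\ge1$, let $I_1$ and $I_2$ consist of the first and the last $f(\lfloor\mu/2\rfloor)$ times of the interval.

If no pair meets in both $I_1$ and $I_2$, then at most $\lfloor\mu/2\rfloor$ pairs meet in one of them. Restrict to that interval and apply induction.

Otherwise some pair meets at times $s\in I_1$ and $t\in I_2$. Restrict to $[s,t]$, which has at least $f(\mu-1)$ times. The two restricted walks have the same endpoints, so either they coincide or one can be deleted. In both cases at most $\mu-1$ meeting pairs remain, and induction applies. This proves the claim.

Start with one witness for each entry, so that at most $\mu_0$ pairs meet. The claim gives an interval with at least $2\cdot n!+1$ times and a sufficient set of walks that never meet. At each time, their positions form an injective tuple in $[n]$, for which there are at most $n!$ possibilities. Hence three times have the same tuple.

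By Lemma 1, exchanging the two blocks between these times gives a product $\Pi'\ge\Pi$. By maximality, $\Pi'=\Pi$. Therefore $w(n)<f(\mu_0)$.

Summing the recurrence gives
$$f(\mu)\le(2\mu+1)f(\lfloor\mu/2\rfloor)\le n^4f(\lfloor\mu/2\rfloor)\qquad(1\le\mu\le\mu_0).$$
At most $\log_2(2\mu_0)\le4\log_2n$ halvings take $\mu_0$ to $0$. Thus $f(\mu_0)\le n^{16\log_2n}f(0)$, as required.

### The lower bound

The case $n=2$ is trivial, so let $d=\lfloor n/3\rfloor\ge1$. We work over $(\mathbb R\cup\{-\infty\},\max,+)$ and use ordinary arithmetic notation. Choose pairwise distinct powers of two $\theta(u,q)$, for $u\in[3]^d$ and $q\in[3]$.

For each $u\in[3]^d$, let $A_u$ be block diagonal with $d$ blocks of size $3$, padded with $-\infty$ to size $n$. In block $j$, row $u_j$ is
$$(\theta(u,1),\theta(u,2),\theta(u,3)),$$
and all other entries are $-\infty$.

Take any ordering $u^1,\dots,u^k$ of $[3]^d$, where $k=3^d$. In block $j$ of the product, only row $u^1_j$ is finite. So the product determines $u^1$. The first entry of that row is the weight of a unique finite walk, namely
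$$\sum_{t<k}\theta(u^t,u^{t+1}_j)+\theta(u^k,1).$$
Its binary expansion determines the set of summands. Once $u^t$ is known, for $t<k$, we can therefore read off every coordinate of $u^{t+1}$. Thus the product determines the whole ordering.

All orderings of any subfamily also have distinct products, as we see by appending the remaining matrices in a fixed order. Hence $w(n)>3^d$. ∎
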